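\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Question}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gn}{\mathfrak n}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\End}{\mathrm{End}}
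\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[A mod $p$ Jacquet--Langlands relation in arbitrary rank]{A mod $p$ Jacquet--Langlands relation for unitary Shimura varieties of arbitrary rank: Splicing and flipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the special fibres of unitary Shimura varieties of any rank and signature with Iwahori level at a prime $p$, which may ramify in the totally real field. We show that a closed Kottwitz--Rapoport stratum whose index fixes a vertex of the base alcove is Hecke-equivariantly isomorphic to a closed stratum in the flag space of a Shimura variety of level prime to $p$, in general of another signature. This applies to all strata in rank at most three and in signature $(1,n-1)$. In rank two it gives the unitary forms of theorems of Diamond--Kassaei--Sasaki and Micolet, and extends them to groups that are not quasi-split at $p$. We also prove that the condition on the index is necessary: for all strata if $p$ is odd and unramified, and for irreducible components at every $p$ if the signature is totally indefinite.
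\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A modular curve with $\Gamma_0(p)$ level structure reduces mod $p$ to two copies of the curve of level prime to $p$ \cite{DR}. A Shimura curve of discriminant divisible by $p$ reduces to a union of projective lines, indexed by double cosets for a definite quaternion algebra \cite{Dr}. In both cases a variety with Iwahori level at $p$ is assembled from Shimura varieties with good reduction.

Diamond, Kassaei and Sasaki found the corresponding statement for Hilbert modular varieties at unramified primes. The irreducible components at Iwahori level are products of $\mathbf P^1$-bundles over quaternionic Shimura varieties \cite[Thm.~5.3.1]{DKS}. Like Tian and Xiao \cite{TX} for Goren--Oort strata, they obtain isomorphisms where Helm \cite{H2} had obtained Frobenius factors, that is, morphisms which become isomorphisms on perfections. Micolet \cite{Mi} extended their theorem to ramified $p$, to quaternion algebras split above $p$, and to smooth strata of lower dimension. All these results are first proved for unitary groups in two variables. Question~1 of \cite{DKS} asks what happens for more general groups.

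In higher rank, relations between different Shimura varieties were found in \cite{H1,HTX}, and general exotic correspondences are studied in \cite{XZ,vdH,vHS}. The general theory concerns perfect schemes or v-stacks, so it does not see Frobenius factors. Yang \cite{Ya} relates strata in flag spaces of different signatures up to Frobenius factors, and S\"onne \cite{So} identifies one-dimensional flag strata for the signatures $(2,1)$ and $(3,0)$. In the Siegel case, Kottwitz--Rapoport strata were related to flag strata for the same group in \cite{EvdG,GH}, and supersingular ones to Deligne--Lusztig varieties in \cite{GY}.

Our first result is a Jacquet--Langlands isomorphism for unitary groups of any rank. Our second shows that the strongest statement one could hope for, an isomorphism for every component, is false from rank four on, and that for odd unramified $p$ the first result is optimal.

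\subsection{Geometric Jacquet--Langlands}\label{sec:i.JL}
Precise definitions are given in \S\S2--3. Let $F$ be a totally real field of degree $d$, and $E$ a quadratic CM extension with conjugation $c$. We assume only that the primes of $F$ over $p$ are unramified in $E$. Thus $p$ may be $2$ and may ramify in $F$. Let $V$ be a non-degenerate skew-Hermitian space of dimension $n\ge2$ over $E$.

Let $\Theta$ be the set of $p$-adic embeddings of $E$, identified with the complex ones, and let $\Theta_0$ be a set of representatives modulo $c$, chosen as in \S\ref{sec:notation}. There is a permutation $\theta\mapsto\theta^+$ of $\Theta$ with one cycle for each prime of $E$ over $p$; for unramified $p$ it is composition with Frobenius. A \emph{signature} is a function $r:\Theta\to\{0,\dots,n\}$ with $r_\theta+r_{\theta^c}=n$.

For each signature $r'$ there is a smooth moduli space $S_{r'}$ over $k=\overline\F_p$ of level prime to $p$. It carries bundles $\CH_\theta$ of rank $n$ with Hodge subbundles $\omega_\theta$ of corank $r'_\theta$. The \emph{flag space} $\Fl_{r'}$ (see \cite{EvdG,GK}) classifies complete flags $\CE_\theta$ in $\CH_\theta$ passing through $\omega_\theta$, for $\theta\in\Theta_0$. These determine conjugate flags $\cD_\theta$. For a family $u=(u_\theta)$ of permutations of $\{1,\dots,n\}$, let $Z_{r',u}\subset\Fl_{r'}$ be the closed stratum where each pair $(\cD_\theta,\CE_\theta)$ has relative position at most $u_\theta$.

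Now let $r$ be the signature of $V$, and $Y$ the special fibre of the Pappas--Rapoport model with Iwahori level at $p$. For a prime $v|p$ of $F$, put $\delta_v=0$ if $V_v$ has a self-dual lattice and $\delta_v=1$ otherwise. Write $\delta_\theta=\delta_v$ if $\theta$ lies over $v$. An \emph{affine permutation} is a bijection $w:\Z\to\Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$. The closed Kottwitz--Rapoport strata $Y_w$ are indexed by the \emph{admissible} families $w=(w_\theta)_{\theta\in\Theta}$ of affine permutations, namely those satisfying
\begin{gather}
w_{\theta^c}(j)=\delta_\theta+1-w_\theta(\delta_\theta+1-j),\label{eq:sym}\\
j+r_\theta-n\le w_\theta(j)\le j+r_\theta.\label{eq:adm}
\end{gather}
We call $a\in\Z/n$ a \emph{fixed vertex} of $w_\theta$ if $w_\theta$ preserves $\{a+1,\dots,a+n\}$; then $\delta_\theta-a$ is a fixed vertex of $w_{\theta^c}$. We call $w$ \emph{spherical} if every $w_\theta$ has a fixed vertex.

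\begin{itheorem}\label{thm:A}
Let $w$ be admissible and spherical. Choose fixed vertices $a_\theta$ of the $w_\theta$ with $a_\theta+a_{\theta^c}\equiv\delta_\theta\pmod n$, and put $u_\theta(j)=w_\theta(j+a_\theta)-a_\theta$. Let $r'$ be any signature with
$$r'_\theta\equiv r_\theta+a_\theta-a_{\theta^+}\pmod n\qquad\text{for all }\theta\in\Theta.$$
Then there is a Hecke-equivariant isomorphism of $k$-schemes
$$Y_w\stackrel{\sim}{\longrightarrow}Z_{r',u}.$$
\end{itheorem}

Such a signature $r'$ always exists. To make the theorem explicit for irreducible components, recall that the maximal admissible $w$ correspond to families of subsets $J_\theta\subset\Z/n$ of size $r_\theta$, for $\theta\in\Theta_0$. Here $w_\theta(j)$ is $j+r_\theta-n$ if $j\in J_\theta$, and $j+r_\theta$ otherwise. Thus $a$ is a fixed vertex exactly when $J_\theta$ is the interval $\{a-r_\theta+1,\dots,a\}$. If all the $J_\theta$ are intervals, then $u_\theta$ is rotation by $r_\theta$, and the theorem identifies $Y_w$ with the locus in $\Fl_{r'}$ where
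$$\cD_{\theta,i+r_\theta-n}\subset\CE_{\theta,i}\subset\cD_{\theta,i+r_\theta}\qquad\text{for all }\theta\text{ and }i.$$
(Indices are truncated to $[0,n]$.) If all $r_\theta$ lie in $\{0,1,n-1,n\}$, for example if $n\le3$, then every admissible $w$ is spherical, so the theorem describes every stratum.

For $n\ge3$ the stratum is smaller than the flag space, for reasons of dimension. For $n=2$ we recover the familiar shape.

\begin{icorollary}\label{cor:B}
Let $n=2$, and let $w$ be admissible. Suppose that over each $v|p$ there is some $\theta$ with $w_\theta\ne1$. Then there are a signature $r'$ and a Hecke-equivariant isomorphism
$$Y_w\stackrel{\sim}{\longrightarrow}\prod_{\theta\in\Sigma}\mathbf P_{S_{r'}}(\CH_\theta),\qquad \Sigma=\{\theta\in\Theta_0\mid w_\theta\neq1,\ r'_\theta\ne1\},$$
where the product is taken over $S_{r'}$.
\end{icorollary}

Suppose the primes over $p$ split in $E$. If $p$ is unramified, all $r_\theta=1$ and $w$ is maximal, then $\Sigma=\{\theta\mid a_\theta\ne a_{\theta^+}\}$. This is the result of \cite[\S5.2]{DKS}, from which their main theorem is deduced in \cite[\S5.3]{DKS}. For general $p$, $r$ and $w$ it is the unitary form of the main theorem of \cite{Mi}. The corollary also allows inert primes with $\delta_v=1$, which correspond to quaternion algebras ramified above $p$ (compare \cite{Dr,Zi}).

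The proof of Theorem~\ref{thm:A} uses two operations. The first is the splicing of \cite{DKS,Mi}, which builds a Dieudonn\'e module by selecting a member of the lattice chain at each $\theta$. In higher rank this is not enough. Take $n=5$, a split prime whose cycles have length two, and $r=(1,1)$, $a=(2,0)$ on one cycle. Then $r'=(3,4)$, so the abelian varieties on the two sides are not $E$-linearly isogenous. The second operation, \emph{flipping}, changes a definite signature from $0$ to $n$ by tensoring with a CM motive. In characteristic zero it is a form of van Geemen's half twist \cite{vG}, and it underlies the use of auxiliary unitary groups in \cite{TX}. Neither $r$ nor $r'$ need have a definite place. The main point is that one can always splice to a signature which has one, flip there, and continue.

\subsection{The obstruction}
Let $\Fl^+_{r'}\supset\Fl_{r'}$ be the bundle over $S_{r'}$ of all complete flags in the $\CH_\theta$, $\theta\in\Theta_0$.

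\begin{itheorem}\label{thm:C}
Let $w$ be admissible but not spherical, and let $r'$ be any signature.
\begin{enumerate}
\item If $p$ is odd and unramified in $F$, there is no Hecke-equivariant unramified morphism $Y_w\to\Fl^+_{r'}$.
\item For any $p$, if $w$ is maximal and $0<r_\theta<n$ for all $\theta$, there is no Hecke-equivariant unramified morphism $Y_w\to\Fl_{r'}$.
\end{enumerate}
\end{itheorem}

In either setting, then, $Y_w$ is Hecke-equivariantly isomorphic to a flag stratum if and only if $w$ is spherical. The first failure is for $n=4$ and $J_\theta=\{1,3\}$. When $\delta=0$ there is always a finite injective Hecke-equivariant morphism $Y_w\to\Fl_r^+$ (Remark~\ref{rmk:frob}), so part (1) says that a Frobenius factor cannot be avoided.

\subsection{Questions}
We leave the following open.

\begin{problem}
What is the exact criterion in the cases not covered by Theorem~\ref{thm:C}?
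\end{problem}

\begin{problem}
Does Theorem~\ref{thm:A} lead to a Serre filtration in higher rank, as in \cite[\S6]{DKS}?
\end{problem}

\begin{problem}
Is there an analogue outside type A, for indices which fix a hyperspecial vertex?
\end{problem}

\section{Shimura varieties}

\subsection{Notation}\label{sec:notation}
Let $W=W(k)$, with Frobenius $\phi$. Let $K$ be a finite extension of $W[1/p]$ containing the conjugates of $E$, with ring of integers $\CO$. We enlarge $K$ when needed, and fix an isomorphism $\overline K\cong\C$. Put $\Theta=\Hom(E,K)$ and $\overline\Theta=\Hom(\CO_E,k)$. Then
$$\CO_E\otimes W=\prod_{t\in\overline\Theta}\CO_t,$$
where $\CO_t$ is totally ramified over $W$, of degree $e=e_t$. Fix $\varpi\in\CO_F$ of valuation one at every $v|p$. It is a uniformizer of each $\CO_t$.

By our assumption, $c$ acts freely on $\overline\Theta$. Choose a set of representatives $\overline\Theta_0$, with preimage $\Theta_0\subset\Theta$. Number the embeddings over $t$ as $\theta_{t,1},\dots,\theta_{t,e}$, so that $\theta_{t,j}^c=\theta_{t^c,j}$. Put $\theta_{t,j}^+=\theta_{t,j+1}$ for $j<e$, and $\theta_{t,e}^+=\theta_{\phi\circ t,1}$.

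We give $V$ the alternating form obtained by taking the trace to $\Q$. Let $V^p=V\otimes\A_f^p$, and let $G$ be its group of unitary similitudes with multiplier in $(\A^p_{F,f})^\times$. All moduli spaces depend on a neat open compact subgroup $U\subset G$, which we suppress. A \emph{Hecke-equivariant} morphism is a family of morphisms, for all sufficiently small $U$, compatible with the action of $G$ on the towers.

\subsection{The moduli problem}\label{sec:moduli}
Let $A$ be an abelian scheme with $\CO_{E,(p)}$-action over an $\CO$-scheme $T$. Suppose that $H=H^1_{\rm dR}(A/T)=\bigoplus H_t$ is locally free of rank $n$ over $\CO_E\otimes\CO_T$. Following \cite{PR}, a \emph{splitting} of signature $r$ consists of filtrations by $\CO_E$-stable subbundles
$$H_t=H_t^0\supset H_t^1\supset\dots\supset H_t^e=\omega_{A,t}$$
such that $H_t^{j-1}/H_t^j$ has rank $r_{\theta_{t,j}}$ and $\CO_E$ acts on it through $\theta_{t,j}$. The same definition applies to $p$-divisible groups in characteristic $p$. Under a perfect pairing given by a polarization, the \emph{dual} splitting has as its $j$-th step at $t^c$ the orthogonal complement of $\prod_{l>j}(\varpi-\theta_{t,l}(\varpi))H_t^j$.

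For any signature $r$, let $\CS_r$ classify the following data up to prime-to-$p$ quasi-isogeny:
\begin{itemize}
\item an abelian scheme $A$ of dimension $nd$ with an action $\iota$ as above;
\item a prime-to-$p$ quasi-polarization $\lambda$ inducing $c$ on $E$;
\item a $\pi_1$-invariant $U$-orbit $\eta$ of $E$-linear isomorphisms $V^p\to V^p(A)$ which respect the forms up to $(\A^p_{F,f})^\times$;
\item a self-dual splitting of signature $r$.
\end{itemize}
This is a disjoint union of quasi-projective $\CO$-schemes, possibly empty. We write $S_r$ for its special fibre. The signature of $V$ is normalized to be that of the complex abelian varieties with $H_1=V$.

As in \cite[\S2.2]{DKS}, the Shimura varieties themselves are the quotients of our moduli spaces by $\CO_{F,(p),+}^\times$, acting on $\lambda$. All our constructions commute with this action, so the isomorphisms descend to the quotients.

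For $\theta=\theta_{t,j}$, the sheaf $\CH_\theta=H_t^{j-1}/(\varpi-\theta(\varpi))H_t^{j-1}$ is locally free of rank $n$. Given the earlier steps, choosing $H_t^j$ amounts to choosing a subbundle $\omega_\theta\subset\CH_\theta$ of corank $r_\theta$. By Serre--Tate and Grothendieck--Messing theory, lifting a point across a square-zero thickening on which $p$ is nilpotent amounts to lifting $H_t^1,\dots,H_t^e$ in turn, for $t\in\overline\Theta_0$. In particular $\CS_r$ is smooth. The polarization only serves to recover the $t^c$-part from the $t$-part, so nothing special happens for $p=2$.

\subsection{Dieudonn\'e theory}\label{sec:dieu}
Let $T$ be a smooth $k$-scheme of finite type. An \emph{isogeny object} over $T$ is a tuple $(A,\iota,\lambda,\eta)$ as above, but taken up to arbitrary quasi-isogeny, with $\iota$ an action of $E$, with $\lambda$ any quasi-polarization, and with no splitting.

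A \emph{test ring} is a $p$-adically complete flat $W$-algebra $D$ with $D/p$ smooth over $k$, together with a $k$-morphism $\mathrm{Spec}\,D/p\to T$. The contravariant Dieudonn\'e crystal gives modules
$$N(D)=\D(A)(D)[1/p]=\bigoplus_t N_t(D).$$
A \emph{lattice} $\Lambda$ in $N_t$ is a family of finite projective $\CO_t\otimes_WD$-submodules $\Lambda(D)$ spanning $N_t(D)$, compatible with base change. It is a \emph{crystal} if it is stable under the connection when $D$ lifts an affine open subset of $T$. Lattices can be pulled back along morphisms of smooth schemes. We use three facts.

\smallskip
(L1) \emph{Inclusions of lattices can be checked at closed points.} Indeed, write a non-integral matrix entry locally as $\varpi^{-m}g$, with $m>0$ and $g\not\equiv0\bmod\varpi$. It remains non-integral at any closed point where $g\bmod\varpi$ does not vanish.

(L2) \emph{If $M$ is a crystal, a lattice between $pM$ and $M$ is the preimage of a subbundle of the value of $M$ on $T$. The kernel of a surjection from a lattice onto a vector bundle killed by $\varpi$ is a lattice.} For the first claim, the quotient has locally constant fibre rank and $T$ is reduced. The second holds because $D/p$ is the quotient of $\CO_t\otimes_WD$ by the non-zero-divisor $\varpi$.

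\smallskip
Write $N_\theta=N_t$ for $\theta=\theta_{t,j}$. For a lattice $\Lambda$ in $N_\theta$, define lattices in $N_{\theta^+}$ and $N_{\theta^c}$ by
$$\psi_\theta\Lambda=\begin{cases}\Lambda,&j<e,\\ p^{-1}\Phi(\varphi^*\Lambda),&j=e,\end{cases}
\qquad\qquad\Lambda^*=\varpi^{j-1}\Lambda^\vee.$$
Here $\Phi$ is the Frobenius of the crystal, $\varphi$ is a lift of Frobenius to $D$, and $\Lambda^\vee$ is the dual for the pairing given by $\lambda$. Compatibility with base change shows that $\psi_\theta$ is independent of $\varphi$. It preserves and reflects inclusions, and preserves colengths. Since $\langle\Phi x,\Phi y\rangle=p\varphi\langle x,y\rangle$, we have
\begin{equation}\label{eq:dual}
(\psi_\theta\Lambda)^*=\varpi\,\psi_{\theta^c}(\Lambda^*).
\end{equation}

(L3) \emph{If $\theta=\theta_{t,e}$ and $\Lambda$ lies between $pM$ and $M$ for a crystal $M$, then $\psi_\theta\Lambda$ is a crystal.} Indeed, the Frobenius pull-back of any subbundle is horizontal.

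\smallskip
A \emph{Dieudonn\'e system} of signature $r$ is a family of lattices $M_\theta\supset M'_\theta\supset\varpi M_\theta$ in $N_\theta$, for $\theta\in\Theta$, such that $M'_\theta$ has colength $r_\theta$ in $M_\theta$ at every closed point, $M_{\theta^+}=\psi_\theta M'_\theta$, and each $M_{\theta_{t,1}}$ is a crystal. It is determined by the $M_\theta$. It is \emph{self-dual} if $M_\theta^*=M_{\theta^c}$.

\begin{lemma}\label{lem:dict}
Dieudonn\'e systems of signature $r$ correspond bijectively to $p$-divisible groups over $T$ with an $\CO_E$-action, a splitting of signature $r$, and an $E$-linear quasi-isogeny to $A[p^\infty]$. Moreover, $S_r(T)$ is the set of isomorphism classes of isogeny objects with a self-dual Dieudonn\'e system of signature $r$.
\end{lemma}

\begin{proof}
Given such a $p$-divisible group $X$ and $\theta=\theta_{t,j}$, let $M_\theta$ and $M'_\theta$ be the preimages of $H_t^{j-1}$ and $H_t^j$ in $\D(X)_t$. They are lattices by (L2). The Hodge bundle is the unique subbundle of $H$ whose Frobenius pull-back is $\ker\Phi$, and this is the relation $M_{\theta^+}=\psi_\theta M'_\theta$ for $j=e$.

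Conversely, given a system, we have $pM_{\theta_{t,1}}\subset M'_{\theta_{t,e}}\subset M_{\theta_{t,1}}$. Hence $M=\bigoplus_tM_{\theta_{t,1}}$ satisfies $pM\subset\Phi(\varphi^*M)\subset M$, and is a Dieudonn\'e crystal. Over a smooth $k$-scheme, $\D$ is an anti-equivalence between $p$-divisible groups and Dieudonn\'e crystals \cite[Main Thm.~1]{dJ1}. This gives $X$ and the quasi-isogeny, and (L2) gives the splitting.

The dual splitting corresponds to the lattices $M_\theta^*$, because $p(\varpi^{e-j+1}M_\theta)^\vee=M_\theta^*$. Finally, $X$ determines an abelian scheme quasi-isogenous to $A$, uniquely up to prime-to-$p$ quasi-isogeny. This gives the last assertion.
\end{proof}

\subsection{Flag spaces}\label{sec:flag}
A \emph{chain} in $N_\theta$ is an increasing sequence of lattices $(\Lambda_i)_{i\in\Z}$ with successive colengths one and $\Lambda_{i-n}=\varpi\Lambda_i$. Given a point of $S_r(T)$, a complete flag $\CE_\theta$ in $\CH_\theta$ is by (L2) the same as a chain $L_\theta$ with $L_{\theta,0}=M_\theta$, via $\CE_{\theta,i}=L_{\theta,i-n}/L_{\theta,-n}$. The flag passes through $\omega_\theta$ if and only if $L_{\theta,-r_\theta}=M'_\theta$.

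Given a point of $\Fl_r(T)$, we define $L_\theta$ for all $\theta\in\Theta$ by $L_{\theta^c,i}=L_{\theta,-i}^*$. By \eqref{eq:dual}, the equality $L_{\theta,-r_\theta}=M'_\theta$ then holds for all $\theta$. The chains
$$\Lambda_{\theta^+,i}=\psi_\theta L_{\theta,i-r_\theta}$$
satisfy $\Lambda_{\theta,0}=M_\theta$, so they define flags $\cD_\theta$ in $\CH_\theta$. These are the \emph{conjugate flags}. Since $\Fl_r$ is smooth, they are defined on $\Fl_r$ itself. By (L3), each $\Lambda_{\theta_{t,1},i}$ is a crystal. We let $Z_{r,u}$ be the reduced closed subscheme of $\Fl_r$ on which
$$\dim(\CE_{\theta,i}\cap\cD_{\theta,l})\ge\#\{1\le j\le i\mid u_\theta(j)\le l\}\qquad\text{for all }\theta\in\Theta_0,\ i,\ l.$$

For unramified $p$ the next lemma is well known \cite{GK}.

\begin{lemma}\label{lem:Znormal}
The scheme $Z_{r,u}$ is normal.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the flag variety of $\GL_n$, and $\widetilde\Fl\to\Fl_r$ the torsor of bases of the $\CH_\theta$, $\theta\in\Theta_0$. The two flags define a morphism $\widetilde\Fl\to(\mathcal B\times\mathcal B)^{\Theta_0}$. Closures of $\GL_n$-orbits in $\mathcal B\times\mathcal B$ are normal, so it suffices to show that this morphism is smooth. As both sides are smooth, we need only check that it is surjective on tangent spaces.

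Over $k[\varepsilon]/(\varepsilon^2)$, the crystal identifies $H_t$ with a constant module, and the horizontal flag $\cD_{\theta_{t,1}}$ is constant. By \S\ref{sec:moduli} we may deform $\CE_{\theta_{t,1}}$ arbitrarily. This determines $H_t^1$, $\CH_{\theta_{t,2}}$ and $\cD_{\theta_{t,2}}$. We may then deform $\CE_{\theta_{t,2}}$ arbitrarily, and so on. At each stage we first choose the basis so that $\cD_\theta$ has the prescribed deformation, and then choose $\CE_\theta$.
\end{proof}

\section{Iwahori level structures}

\subsection{The moduli problem}
Let $r$ and $\delta$ be attached to $V$ as in \S\ref{sec:i.JL}. The splitting model $\mathcal Y$ of \cite{RZ,PR} classifies sequences of $\CO_{E,(p)}$-linear $p$-power isogenies
$$\cdots\to A_{i+1}\to A_i\to\cdots\qquad(i\in\Z)$$
of abelian schemes as in \S\ref{sec:moduli}, with a quasi-polarization $\lambda$ and a level structure $\eta$ on $A_0$, such that:
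\begin{itemize}
\item for each prime $\mathfrak q|p$ of $E$, the $\mathfrak q$-part of $\ker(A_{i+1}\to A_i)$ has order $|\CO_E/\mathfrak q|$, and $\ker(A_{i+n}\to A_i)$ is the $\varpi$-torsion of $A_{i+n}[p^\infty]$;
\item $\lambda$ induces isomorphisms $A_i[v^\infty]\cong A_{\delta_v-i}[v^\infty]^\vee$ for all $v|p$;
\item the $A_i$ carry splittings of signature $r$, compatible with the isogenies, the periodicity and the duality.
\end{itemize}
We let $Y$ be its special fibre.

For smooth $T$, Lemma~\ref{lem:dict} turns a point of $Y(T)$ into an isogeny object with Dieudonn\'e systems $(M_{\theta,i},M'_{\theta,i})$ increasing with $i$. The colength of $M_{\theta,i}$ in $M_{\theta,i+1}$ equals that of $M'_{\theta,i}$ in $M'_{\theta,i+1}$, so it is the same at $\theta$ and $\theta^+$. The condition on orders says that it is one. We therefore have chains
\begin{equation}\label{eq:chains}
\Lambda_{\theta,i}=M_{\theta,i},\qquad L_{\theta,i-r_\theta}=M'_{\theta,i}.
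\end{equation}
They are indexed so that $\Lambda_{\theta,i}$ and $L_{\theta,i}$ have the same \emph{volume}, that is, the same colength in a common larger lattice.

\subsection{Stratifications}\label{sec:strata}
Over $k$, two chains $\Lambda$, $L$ of the same volume have as \emph{relative position} the unique affine permutation $w$ for which there are vectors $x_j$, $j\in\Z$, with
$$x_{j-n}=\varpi x_j,\qquad\Lambda_i=\langle x_j\mid j\le i\rangle,\qquad L_i=\langle x_{w(j)}\mid j\le i\rangle.$$
Condition \eqref{eq:adm} says that $\Lambda_{i-n}\subset L_{i-r_\theta}\subset\Lambda_i$ for all $i$, and $a$ is a fixed vertex if and only if $L_a=\Lambda_a$. An inclusion between members of the two chains which holds in position $w$ also holds in all positions below $w$ in the Bruhat order. If $s_i$ is the simple reflection exchanging $i$ and $i+1$, then $s_i\le w$ exactly when $i$ is not a fixed vertex of $w$.

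For admissible $w$, let $Y_w\subset Y$ be the reduced closed subscheme where each $(\Lambda_\theta,L_\theta)$ has relative position at most $w_\theta$. We recall its local structure from \cite{RZ,Go,PR}. \'Etale locally, and compatibly with the strata, $Y$ is the product over $t\in\overline\Theta_0$ of the schemes classifying sequences of chains $\mathcal L^0,\dots,\mathcal L^e$ in $k(\!(\varpi)\!)^n$, where $\mathcal L^0$ is fixed and
$$\varpi\mathcal L_i^{j-1}\subset\mathcal L_i^j\subset\mathcal L_i^{j-1},\qquad \mathrm{rank}(\mathcal L_i^{j-1}/\mathcal L_i^j)=r_{\theta_{t,j}}.$$
Hence $Y_w$ is \'etale locally the product of the affine Schubert varieties of the $w_\theta$, $\theta\in\Theta_0$. These are normal \cite{Fa}, so $Y_w$ is normal. The description of the maximal admissible elements in \S\ref{sec:i.JL} is due to Kottwitz and Rapoport \cite{KR}.

\section{A Jacquet--Langlands relation}

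\subsection{Preliminaries}
Normality allows us to work only with smooth test schemes.

\begin{lemma}\label{lem:yoneda}
Let $X$, $X'$ be disjoint unions of varieties over $k$, with $X$ normal. Every natural transformation $\nu:X(T)\to X'(T)$, for $T$ smooth of finite type, comes from a unique morphism.
\end{lemma}

\begin{proof}
We may assume $X$ is irreducible. Choose an alteration $\pi:\widetilde X\to X$ with $\widetilde X$ smooth \cite{dJ2}. The image $X''$ of $(\pi,\nu(\pi))$ is an irreducible closed subvariety of $X\times X'$, proper over $X$. Its $k$-points are the pairs $(x,\nu(x))$, so $X''\to X$ is finite and bijective. Applying $\nu$ to the inclusion of the smooth locus gives a section over that locus. Hence $X''\to X$ is birational, and so an isomorphism. The resulting morphism $X\to X'$ agrees with $\nu$ on $k$-points, and therefore on $T$-points. Uniqueness is clear.
\end{proof}

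\subsection{Splicing}
A \emph{type} is a triple $(r,\delta,w)$, where $r\in\Z^\Theta$ satisfies $r_\theta+r_{\theta^c}=n$, $\delta=(\delta_v)_{v|p}$ is a family of integers, and $w$ is a family of affine permutations satisfying \eqref{eq:sym}. A \emph{diagram} of this type on an isogeny object over $T$ is a family of chains $\Lambda_\theta$, $L_\theta$ in $N_\theta$, for $\theta\in\Theta$, such that:
\begin{itemize}
\item[(D1)] $\Lambda_{\theta^+,i}=\psi_\theta L_{\theta,i-r_\theta}$;
\item[(D2)] $\Lambda^*_{\theta,i}=\Lambda_{\theta^c,\delta_\theta-i}$ and $L^*_{\theta,i}=L_{\theta^c,\delta_\theta-i}$;
\item[(D3)] at each closed point, $\Lambda_\theta$ and $L_\theta$ have the same volume and relative position at most $w_\theta$;
\item[(D4)] the lattices $\Lambda_{\theta_{t,1},i}$ are crystals.
\end{itemize}
Let $\CX(r,\delta,w)(T)$ be the set of isomorphism classes of isogeny objects with such a diagram. We call the type \emph{effective} if $\delta=0$ and, for each $\theta$, chains in relative position $w_\theta$ satisfy
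$$\Lambda_{-n}\subset L_{-r_\theta}\subset\Lambda_0.$$
This forces $r$ to be a signature. By duality, the condition at $\theta$ implies the one at $\theta^c$.

\begin{proposition}\label{prop:rep}
The following identifications are natural in smooth $T$ and Hecke-equivariant.
\begin{enumerate}
\item If $r$, $\delta$ are those of $V$ and $w$ is admissible, then $\CX(r,\delta,w)(T)=Y_w(T)$.
\item If $(r,0,w)$ is effective, then $\CX(r,0,w)(T)$ is the set of points $x\in S_r(T)$ with a diagram such that $\Lambda_{\theta,0}=M_\theta(x)$ for all $\theta$.
\item If $r$ is a signature and every $u_\theta$ has $0$ as a fixed vertex, then $(r,0,u)$ is effective and $\CX(r,0,u)(T)=Z_{r,u}(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The chains \eqref{eq:chains} form a diagram; (D2) follows from the duality of the splittings and \eqref{eq:dual}. Conversely, given a diagram, the inclusions $\Lambda_{\theta,i-n}\subset L_{\theta,i-r_\theta}\subset\Lambda_{\theta,i}$ hold at closed points, and hence everywhere by (L1). So \eqref{eq:chains} defines a Dieudonn\'e system for each $i$, and Lemma~\ref{lem:dict} gives a point of $Y(T)$. It lies in $Y_w(T)$ because $T$ is reduced.

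(2) In the same way, $(\Lambda_{\theta,0},L_{\theta,-r_\theta})$ is a self-dual Dieudonn\'e system. Points of $S_r$ have no non-trivial automorphisms, so the claim follows from Lemma~\ref{lem:dict}.

(3) Here $L_{\theta,0}=\Lambda_{\theta,0}$ by (L1), and effectivity is clear. By (2), the chains $L_\theta$ define a point of $\Fl_r(T)$. By (D1) the $\Lambda_\theta$ give its conjugate flags, and by (D3) it lies in $Z_{r,u}$. Conversely, the chains of \S\ref{sec:flag} satisfy (D2) by \eqref{eq:dual} and (D4) by (L3).
\end{proof}

Let $b\in\Z^\Theta$ be such that $b_\theta+b_{\theta^c}=\beta_v$ depends only on the prime $v$ under $\theta$. Renumber the chains of a diagram as $\Lambda_{\theta,i+b_\theta}$ and $L_{\theta,i+b_\theta}$. This gives a natural Hecke-equivariant bijection, \emph{splicing by $b$},
\begin{equation}\label{eq:splice}
\begin{gathered}
\CX(r,\delta,w)\cong\CX(r^b,\delta-\beta,w^b),\\
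r^b_\theta=r_\theta+b_\theta-b_{\theta^+},\qquad w^b_\theta(j)=w_\theta(j+b_\theta)-b_\theta.
\end{gathered}
\end{equation}
Multiplying $\lambda$ by a totally positive $\alpha\in F$ changes each $\delta_v$ by $\pm n\,v(\alpha)$. Up to such bijections, $\CX(r,\delta,w)$ therefore depends on $\delta$ only modulo $n$.

\subsection{Flipping}
Let $r$ be a signature with $r_\tau=0$ for some $\tau$ of the form $\theta_{t,e}$. Let $r^\flat$ be the signature with $r^\flat_\tau=n$ which agrees with $r$ outside $\{\tau,\tau^c\}$.

\begin{proposition}\label{prop:flip}
There is a Hecke-equivariant isomorphism $S_r\cong S_{r^\flat}$, written $A\mapsto A^\flat$, with a Hecke-equivariant $\CO_E$-linear isomorphism of crystals $\D(A^\flat)\cong\D(A)$. The latter identifies the lattices $M_\theta$, commutes with $\Lambda\mapsto\Lambda^*$, and satisfies
$$\psi^\flat_\theta=\varpi^{(r_\theta-r_\theta^\flat)/n}\psi_\theta.$$
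Consequently, if $(r,0,w)$ is effective, then $\CX(r,0,w)\cong\CX(r^\flat,0,w)$.
\end{proposition}

\begin{proof}
Choose abelian schemes $C$, $C^\flat$ over $\CO$ with complex multiplication by $\CO_E$, whose CM types differ exactly at $\{\tau,\tau^c\}$, and such that $C$ has signature $0$ at $\tau$. They have prime-to-$p$ quasi-polarizations inducing $c$. Indeed, $E/F$ is unramified above $p$, so the $p$-part of the kernel of such a polarization can be removed by scaling with a totally positive element of $F$. Their prime-to-$p$ Tate modules are constant, and we fix bases of them. Tensor products below are over $\CO_E$.

\emph{Step 1: the generic fibre.} On $\CS_r(\C)$, consider the variation of $\Z_{(p)}$-Hodge structures
$$H_1(A)\otimes\Hom_{\CO_E}(H_1(C),H_1(C^\flat)).$$
The second factor leaves the complex structure unchanged, except at the definite place under $\tau$, where it reverses it. So the variation has type $\{(-1,0),(0,-1)\}$ and signature $r^\flat$. Let $h_A$, $h_C$, $h_{C^\flat}$ be the skew-Hermitian forms of the polarizations. The Hermitian form $h_{C^\flat}/h_C$ is perfect at $p$, and negative exactly at the place under $\tau$. Hence $h_Ah_{C^\flat}/h_C$ is a polarization which is perfect at $p$. By \cite[4.4.3]{De1} the variation comes from an abelian scheme $A^\flat$, and our bases transfer $\eta$ to it. This gives a Hecke-equivariant morphism $\CS_{r,\C}\to\CS_{r^\flat,\C}$. Exchanging $C$ and $C^\flat$ gives its inverse.

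The isomorphism $H_1(A^\flat)\otimes H_1(C)\cong H_1(A)\otimes H_1(C^\flat)$ is a Hodge cycle on an abelian variety. It is therefore absolutely Hodge \cite{De2}, so the conjugate of its \'etale realization by any element of $\mathrm{Gal}(\overline K/K)$ is again a Hodge cycle. Thus the construction commutes with $\mathrm{Gal}(\overline K/K)$. It descends to an isomorphism $\CS_{r,K}\cong\CS_{r^\flat,K}$, together with an isomorphism of local systems
\begin{equation}\label{eq:tate}
T_pA^\flat\otimes T_pC\cong T_pA\otimes T_pC^\flat.
\end{equation}

\emph{Step 2: from Tate modules to crystals.} Let $\mathfrak X$ be a smooth $p$-adic formal scheme over the integers of a finite extension of $K$. We use two known results.
\begin{itemize}
\item \'Etale realization is a fully faithful tensor functor from prismatic $F$-crystals in vector bundles on $\mathfrak X$ to $\Z_p$-local systems on the generic fibre \cite{GR,DLMS}.
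\item The first prismatic cohomology of an abelian scheme over $\mathfrak X$ is such an $F$-crystal. Its realizations are the dual of the Tate module, the Dieudonn\'e crystal, and $H^1_{\rm dR}$ with its Hodge filtration, compatibly with duality \cite{ALB,BS,GR}.
\end{itemize}
The prismatic crystals of $C$ and $C^\flat$ are invertible over $\CO_E$ tensored with the structure sheaf, as one sees on their Breuil--Kisin modules. So tensoring with them preserves vector bundles. It follows that whenever $A$ and $A^\flat$ are both defined over $\mathfrak X$, the isomorphism \eqref{eq:tate} induces, functorially, an isomorphism of $F$-crystals
\begin{equation}\label{eq:crys}
\D(A^\flat)\otimes\D(C)\cong\D(A)\otimes\D(C^\flat).
\end{equation}
It respects the forms given by the polarizations, and its value on $\mathfrak X$ respects the Hodge filtrations after inverting $p$.

\emph{Step 3: extension of $A^\flat$.} Let $\mathcal N$ be the moduli space of \S\ref{sec:moduli} with the splitting omitted. Let $\CS$ be a connected component of $\CS_r$, and $X\subset\CS\times\mathcal N$ the closure of the graph of $A^\flat:\CS_K\to\mathcal N$. For $\ell\ne p$ we have $V_\ell A^\flat\cong V_\ell A$. The criterion of N\'eron--Ogg--Shafarevich and the valuative criterion therefore show that $X\to\CS$ is proper.

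Since $X$ is flat over $\CO$, each point $(x,x')\in X(k)$ lifts to the integers of a finite extension of $K$. Applying \eqref{eq:crys} to the lift shows that the isomorphism class of the $p$-divisible group at $x'$ depends only on $x$. Ekedahl--Oort strata are quasi-affine \cite{Oo}, so a complete subvariety of $\mathcal N_k$ on which this class is constant is finite. (On a finite \'etale cover, a prime-to-$p$ isogeny makes the polarization principal, and the resulting map to Siegel space is quasi-finite.) Thus $X\to\CS$ is finite and birational, and so an isomorphism. Hence $A^\flat$ extends over $\CS_r$.

\emph{Step 4: extension of the splitting.} Apply \eqref{eq:crys} over the $p$-adic completion of $\CS_r$. Choosing bases for $C$ and $C^\flat$, we get an $\CO_E$-linear isomorphism $H(A^\flat)\cong H(A)$. After inverting $p$, it respects the Hodge filtrations at all $\theta\ne\tau,\tau^c$. In characteristic zero the splitting is unique, and its $j$-th step at $t'\in\overline\Theta$ depends only on the Hodge filtration at $\theta_{t',1},\dots,\theta_{t',j}$. So the steps with $j<e_{t'}$ for $A^\flat$ correspond to those for $A$. They therefore extend to subbundles over $\CS_r$, since this can be checked on the completion. The last steps extend as the Hodge bundle of $A^\flat$. The other conditions on a self-dual splitting are closed, and hold by flatness.

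We obtain a morphism $\CS_r\to\CS_{r^\flat}$. The same argument at $\tau^c$ gives one in the other direction, and the two are inverse by flatness.

\emph{Step 5: the special fibre.} Choose bases of the Dieudonn\'e modules of $C_k$ and $C^\flat_k$. Then \eqref{eq:crys} gives $\D(A^\flat)\cong\D(A)$ over $S_r$. The pairings agree up to a unit of $\CO_F\otimes W$, so dual lattices agree. By Step~4 the $M_\theta$ agree. The two Frobenius maps differ by a constant in $(E\otimes W)^\times$, so $\psi_\theta^\flat=\varpi^{m_\theta}\psi_\theta$ for some integers $m_\theta$. Comparing colengths in the relation $M_{\theta^+}=\psi_\theta M'_\theta$ on the two sides gives $nm_\theta=r_\theta-r^\flat_\theta$.

Finally, suppose that $(r,0,w)$ is effective. Then $0$ is a fixed vertex of $w_\tau$, so $(r^\flat,0,w)$ is effective too. For any chain $L$ we have $\psi^\flat_\theta L_{i-r^\flat_\theta}=\psi_\theta L_{i-r_\theta}$. Thus diagrams of type $(r,0,w)$ on $A$ are the same as diagrams of type $(r^\flat,0,w)$ on $A^\flat$, and Proposition~\ref{prop:rep}(2) gives the last assertion.
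\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Both $Y_w$ and $Z_{r',u}$ are normal. By Lemma~\ref{lem:yoneda} and Proposition~\ref{prop:rep}, it suffices to pass from $\CX(r,\delta,w)$ to $\CX(r',0,u)$ by splicing, scaling $\lambda$, and flipping. We do this one prime at a time, beginning with the inert ones.

\subsubsection{Inert primes}
Suppose that $v$ is inert in $E$. The embeddings over $v$ form one cycle, which is stable under $c$, so $r$ and $r'$ have the same sum over it. Choose $b_\theta\equiv a_\theta\pmod n$ for one $\theta$ in the cycle, and define the others by $b_{\theta^+}=b_\theta+r_\theta-r'_\theta$. This closes up, and $b_\theta\equiv a_\theta$ throughout. Moreover $b_\theta+b_{\theta^c}$ is constant on the cycle and congruent to $\delta_v$. Splicing by $b$, extended by zero, and then scaling $\lambda$ changes the type at $v$ to $(r',0,u)$.

At split primes $\delta_v=0$ and $w$ is admissible. So once all inert primes have been treated, the type is effective.

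\subsubsection{Split primes}
Suppose that $v$ splits. There are two cycles over $v$, exchanged by $c$. Write one of them as $\theta_0,\dots,\theta_{m-1}$, where $\theta_{l+1}=\theta_l^+$ and $\theta_0$ has the form $\theta_{t,e}$. Abbreviate $r_l=r_{\theta_l}$ and so on, and lift $a_0$ to $\Z$. For integers $i$, $j$, write $i\to_lj$ if chains in relative position $w_l$ satisfy
$$\Lambda_{i-n}\subset L_{j-r_l}\subset\Lambda_i.$$
This relation has the following properties.
\begin{itemize}
\item[(a)] If $i\to_lj$, then $i\pm n\to_lj\pm n$.
\item[(b)] If $i\to_lj$ and $i'\to_lj'$, then $\max(i,i')\to_l\max(j,j')$, and likewise for minima.
\item[(c)] We have $i\to_li$ for all $i$, since $w$ is admissible.
\item[(d)] If $i\equiv a_l$, then $i\to_lj$ if and only if $i+r_l-n\le j\le i+r_l$, since $L_i=\Lambda_i$.
\end{itemize}

A \emph{loop} is a sequence of integers $b=(b_0,\dots,b_m)$ with $b_l\to_lb_{l+1}$ for all $l<m$ and $b_m\equiv b_0\pmod n$. Its \emph{drift} is $b_m-b_0$. A loop defines an effective type: at $\theta_l$ we put
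$$r_l^b=r_l+b_l-b_{l+1},\qquad w_l^b(j)=w_l(j+b_l)-b_l,$$
at $\theta_l^c$ we use symmetry, and away from $v$ we change nothing. Write $\CX_b$ for the corresponding functor.

The zero loop gives the type we start from. The recursion $b_0=a_0$, $b_{l+1}=b_l+r_l-r'_l$ has $b_l\equiv a_l$, so it defines a loop by (d), and this loop gives the type $(r',0,u)$ at $v$. We must connect these two loops, and we have two moves.
\begin{itemize}
\item If $b$ and $b'$ have the same drift, then $\CX_b\cong\CX_{b'}$. Indeed $b'-b$ is a function on the cycle. Extend it by its negative on the conjugate cycle, and apply \eqref{eq:splice}.
\item If $b_0=a_0$ and $b_1=a_0+r_0$, then $r^b_0=0$. By (a) and (d), the sequence $b^\flat=(b_0,b_1-n,\dots,b_m-n)$ is a loop. It has the same permutations as $b$ and the flipped signature. So $\CX_b\cong\CX_{b^\flat}$ by Proposition~\ref{prop:flip}.
\end{itemize}

By the first move we may replace the zero loop with the constant loop $a_0$. It remains to show that $\CX_b\cong\CX_{b'}$ for any two loops with $b_0=b'_0=a_0$. We argue by induction on $|b_m-b'_m|$. If this is zero, the first move applies. Otherwise we may assume $b_m\ge b'_m+n$. Put
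$$\tilde b_0=a_0,\qquad\tilde b_l=\max\bigl(b_l,\ \min(b'_l+n,\ a_0+r_0)\bigr)\quad(1\le l\le m).$$
By (d) we have $b_1\le a_0+r_0\le b'_1+n$. Hence $\tilde b_1=a_0+r_0$ and $\tilde b_0\to_0\tilde b_1$. By (a), (b) and (c), we have $\tilde b_l\to_l\tilde b_{l+1}$ for $l\ge1$. Also $\tilde b_m=b_m$. Thus $\tilde b$ is a loop with the same drift as $b$, to which the second move applies. We get
$$\CX_b\cong\CX_{\tilde b}\cong\CX_{\tilde b^\flat},$$
and $\tilde b^\flat$ runs from $a_0$ to $b_m-n$. This completes the induction, and the proof of Theorem~\ref{thm:A}. \qed

\subsection{Proof of Corollary~\ref{cor:B}}
Let $n=2$. If $w_\theta\ne1$, then it has a unique fixed vertex $a_\theta$, and $u_\theta$ is the transposition, which imposes no condition on the flags. If $w_\theta=1$, put $a_\theta\equiv a_{\theta^+}+r_\theta\pmod2$. By hypothesis, these rules determine all the $a_\theta$, working backwards along each cycle, and they give $a_\theta+a_{\theta^c}\equiv\delta_\theta$. Take $r'$ as in Theorem~\ref{thm:A}. Then $r'_\theta\ne1$ whenever $w_\theta=1$.

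The flag space $\Fl_{r'}$ is the product of the $\mathbf P(\CH_\theta)$ over the $\theta\in\Theta_0$ with $r'_\theta\ne1$. Inside it, $Z_{r',u}$ is given by the equations $\CE_\theta=\cD_\theta$ for $w_\theta=1$. The flag $\cD_{\theta^+}$ depends only on $\CE_\theta$ and the point of $S_{r'}$. So the equations determine, one after another, the coordinates outside $\Sigma$ in terms of those in $\Sigma$. Hence the projection from $Z_{r',u}$ to $\prod_{\theta\in\Sigma}\mathbf P(\CH_\theta)$ is an isomorphism. \qed

\section{The obstruction}

We prove Theorem~\ref{thm:C} by comparing tangent spaces at a point with a large stabilizer in $G$.

\subsection{The minimal stratum}
Let $Y_1$ be the stratum where all $w_\theta=1$. It lies in every $Y_w$.

\begin{lemma}\label{lem:point}
There is a point $y\in Y_1(k)$ such that, for its abelian variety $A$, the algebra $B=\End^0_E(A)^{\rm op}$ satisfies
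$$B\otimes_\Q W[1/p]=\prod_t\End_{\CO_t}(N_t).$$
\end{lemma}

\begin{proof}
By weak approximation, the group of unitary similitudes of $V$ with rational multiplier has a maximal torus which is elliptic at $p$ and $\infty$. It gives a CM point in the generic fibre of $\mathcal Y$. The abelian varieties have potentially good reduction and the splittings extend by properness, so the point specializes to some $y_0\in Y(k)$. The Newton cocharacter of $y_0$ is a $\Q_p$-rational cocharacter of the torus, so it is central. Thus $y_0$ is basic, and the formula for $B$ follows from \cite[Cor.~6.29]{RZ}.

The automorphisms of $N$ with its structures form a reductive group over $\Q_p$. Like any such group, it has a Frobenius-stable alcove in its building over $W[1/p]$ \cite[\S1.10]{Ti}. This means that there are unindexed chains $\mathcal C_t$ in the $N_t$ which are permuted by $\Phi$ and by duality. Replace each lattice in the diagram of $y_0$ by the member of $\mathcal C_t$ of the same volume. Conditions (D1) and (D2) persist, since in each of them both sides are members of one chain with the same volume. Now $\Lambda_\theta=L_\theta$, so Proposition~\ref{prop:rep}(1) gives the point $y$.
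\end{proof}

\subsection{The stabilizer}
Fix such a point $y$. Let $\gA\subset\prod_t\End_{\CO_t}(N_t)$ be the order preserving all the $\Lambda_{\theta,i}$. Its radical $\gr$ consists of the elements sending each $\Lambda_{\theta,i}$ into $\Lambda_{\theta,i-1}$. Conjugation by $\Phi$ acts bijectively on $\gA$ and on each $\gr^m$. These are therefore spanned over $W$ by their intersections with $R=\gA\cap(B\otimes\Q_p)$. The Rosati involution $\dagger$ preserves them too. Put
$$\Gamma=\{\gamma\in B\cap R\mid\gamma^\dagger\gamma=1\},\qquad\Gamma^+=\Gamma\cap(1+\gr).$$
Let $\epsilon_{\theta,i}$ be the character of $\Gamma$ on $\Lambda_{\theta,i}/\Lambda_{\theta,i-1}$, and put $\chi_{\theta,i}=\epsilon_{\theta,i+1}\epsilon_{\theta,i}^{-1}$ for $i\in\Z/n$.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The elements $\gamma-1$, for $\gamma\in\Gamma^+$, span $\gr$ over $\CO_E\otimes W$.
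\item Every $\Gamma^+$-stable lattice in $N_\theta$ is one of the $\Lambda_{\theta,i}$.
\item If $p$ is odd and unramified in $F$, and $n\ge3$, then the characters $\chi_{\theta,i}$ for $\theta\in\Theta_0$ and $i\in\Z/n$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi\in\CO_E\otimes\Z_p$ with $\xi+\xi^c=1$. If $g\in R$ satisfies $g^\dagger g=1+h$ with $h\in\gr^m$ and $m\ge1$, then $g(1-\xi h)$ is unitary modulo $\gr^{2m}$. Iterating, and using weak approximation for the unitary group of $B$, we find that $g$ is congruent modulo $\gr^m$ to an element of $\Gamma$.

(1) Apply this with $m=2$ to $g=1+z$, where $z\in R\cap\gr$ and $z^\dagger=-z$. Such $z$ generate $R\cap\gr$ over $\CO_E\otimes\Z_p$, by Galois descent. So the span in question surjects onto $\gr/\gr^2$. It is closed under multiplication and $p$-adically closed, so it equals $\gr$.

(2) Such a lattice $P$ is stable under $\gr$. Take $i$ minimal with $P\subset\Lambda_{\theta,i}$, and $x\in P$ outside $\Lambda_{\theta,i-1}$. Then $\gr x=\Lambda_{\theta,i-1}$, so $P=\Lambda_{\theta,i}$.

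(3) The case $m=1$ shows that $\Gamma$ surjects onto $\mathbf T(\F_p)$, where $\mathbf T$ is the torus of unitary elements of $R/(R\cap\gr)$. The character group $X^*$ of $\mathbf T$, written additively, has basis $\epsilon_{\theta,i}$ for $\theta\in\Theta_0$ and $i\in\Z/n$. We declare this basis orthonormal. The characters trivial on $\mathbf T(\F_p)$ form $(p-\sigma)X^*$, where $\sigma$ is the isometry induced by Frobenius. It permutes the blocks indexed by $\theta$, with a constant sign on each block.

Let $Q\subset X^*$ consist of the vectors with sum zero in each block. Then $p-\sigma$ is injective on $X^*/Q$. Suppose two different elements $\chi$, $\chi'$ among the $\chi_{\theta,i}\in Q$ satisfy $\chi-\chi'=(p-\sigma)x$. Then $0\ne x\in Q$, so
$$|\chi-\chi'|^2\ge(p-1)^2|x|^2\ge8.$$
But $\chi$ and $\chi'$ are roots, and $\chi'\ne-\chi$ because $n\ge3$. Hence $|\chi-\chi'|^2\le6$, a contradiction.
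\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Let $P$ be $\Fl^+_{r'}$ in case (1) and $\Fl_{r'}$ in case (2), and let $f:Y_w\to P$ be Hecke-equivariant. We show that $df$ is not injective at $y$.

\subsubsection{The image point}
Lift $y$ to the limit over $U$ by choosing a full level structure $\eta$. Let $y'=f(y)$, with abelian variety $A'$ and level structure $\eta'$. The transition maps are \'etale, so tangent spaces do not depend on $U$.

For $\gamma\in\Gamma$, the element $\eta^{-1}\gamma\eta\in G$ fixes $y$, and hence fixes $y'$. It therefore equals $\eta'^{-1}\gamma'\eta'$ for a unique prime-to-$p$ self-quasi-isogeny $\gamma'$ of $A'$ preserving $\iota'$, $\lambda'$, the splitting and the flags. Thus $\Gamma$ acts on both tangent spaces, through its action on the crystals, and $df$ is equivariant.

By Lemma~\ref{lem:group}(1), $\Gamma$ spans $B$ over $E$. Since $\gamma\mapsto\gamma'$ is conjugation by $\eta'\eta^{-1}$, it extends to a homomorphism of $E$-algebras $B\to\End^0_E(A')^{\rm op}$. By Lemma~\ref{lem:point}, $N_t(A')$ is then an $n$-dimensional module over $\End_{\CO_t}(N_t)$, and we may identify it with $N_t$. The lattices defined by the splitting and flags of $y'$ are stable under $\Gamma$. By Lemma~\ref{lem:group}(2), there are integers $a_\theta$ such that
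$$\CH_\theta(y')=\Lambda_{\theta,a_\theta}/\Lambda_{\theta,a_\theta-n},$$
with flag induced by $\Lambda_\theta$, and with $\omega_\theta$ a step of this flag.

\subsubsection{The tangent space of the target}
Let $\gb_\theta\subset\End(\CH_\theta)$ be the upper triangular algebra of the flag, and $\gn_\theta$ its nilradical, which is the image of $\gr$. By \S\ref{sec:moduli}, the tangent space of $\Fl_{r'}$ at $y'$ has a $\Gamma$-stable filtration with quotients $\End(\CH_\theta)/\gb_\theta$, for $\theta\in\Theta_0$. For $\Fl^+_{r'}$ there are also the quotients $\Hom(\omega_\theta,\CH_\theta/\omega_\theta)$.

We compute their invariants under $\Gamma^+$ using Lemma~\ref{lem:group}(1). The class of $X\in\End(\CH_\theta)$ is invariant if and only if $[\gn_\theta,X]\subset\gb_\theta$. For $m\le l-2$, the $(l-1,m)$ entry of $[E_{l-1,l},X]$ is $X_{l,m}$, where $E_{l-1,l}$ is the elementary matrix. So the invariants are spanned by the subdiagonal matrices. They have dimension $n-1$, with characters $\chi_{\theta,i}$ for $i\not\equiv a_\theta$.

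Similarly, an invariant element of $\Hom(\omega_\theta,\CH_\theta/\omega_\theta)$ kills $\gn_\theta\omega_\theta$ and has image killed by $\gn_\theta$. So the invariants form at most a line, whose character is again some $\chi_{\theta,i}$ with $i\not\equiv a_\theta$.

\subsubsection{Completion of the proof}
Suppose $\theta\in\Theta_0$ and $i$ is not a fixed vertex of $w_\theta$. Then $Y_w$ contains the closed stratum indexed by $s_i$ at $\theta$ and by $1$ on the rest of $\Theta_0$. By \S\ref{sec:strata} this is a smooth Hecke-stable curve through $y$, along which $L_{\theta,i}$ moves in $\mathbf P(\Lambda_{\theta,i+1}/\Lambda_{\theta,i-1})$. So $\Gamma$ acts on its tangent line by $\chi_{\theta,i}$, and $\Gamma^+$ acts trivially.

These tangent lines are linearly independent. Indeed, in the local model the curve for $(\theta_{t,j},i)$ fixes $\mathcal L^0,\dots,\mathcal L^{j-1}$ and moves exactly one member of $\mathcal L^j$ modulo periodicity, a different one for each $i$.

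In case (2), each $w_\theta$ has at most one fixed vertex, and some $w_\theta$ has none. The $\Gamma^+$-invariants in the tangent space of $Y_w$ therefore have dimension greater than $d(n-1)$. Those for $\Fl_{r'}$ have dimension at most $d(n-1)$. So $df$ is not injective.

In case (1), choose $\theta\in\Theta_0$ such that $w_\theta$ has no fixed vertex; this forces $n\ge4$. The tangent space of $Y_w$ contains a line with character $\chi_{\theta,a_\theta}$. By Lemma~\ref{lem:group}(3), this character does not occur in the $\Gamma^+$-invariants of any of the quotients above. So $df$ kills the line. \qed

\begin{remark}\label{rmk:frob}
Suppose that $\delta=0$, and let $w$ be any admissible element. The abelian scheme $A_0$ and the flags given by the chains $\Lambda_\theta$ define a Hecke-equivariant morphism $Y_w\to\Fl_r^+$, as in the Siegel case \cite{GH}. It is proper because $Y\to S_r$ is proper, and it is injective on points by (D1). So it is a closed immersion on perfections, and the obstruction in Theorem~\ref{thm:C}(1) is purely infinitesimal.
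\end{remark}

\end{document}
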